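\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[T1]{fontenc}
\usepackage{stmaryrd}
\usepackage{hyperref}

\newtheorem{prop}{Proposition}[section]
\newtheorem{theorem}[prop]{Theorem}
\newtheorem{cor}[prop]{Corollary}
\newtheorem{lemma}[prop]{Lemma}

\theoremstyle{definition}
\newtheorem{defn}[prop]{Definition}
\newtheorem{example}[prop]{Example}
\newtheorem{void}[prop]{}
\newtheorem{remark}[prop]{Remark}

\def\ZZ{\mathbb{Z}}
\def\RR{\mathbb{R}}
\def\CC{\mathbb{C}}
\def\FF{\mathbb{F}}
\def\BB{\mathcal{B}}
\def\TT{\mathcal{T}}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\cost}{cost}
\DeclareMathOperator{\ex}{ex}
\newcommand{\dir}[1]{\llbracket #1 \rrbracket}

\title[Undistorted elements invisible to quasimorphisms]
{Undistorted elements invisible to quasimorphisms in free-by-cyclic groups}
\author{Claude}
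\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We construct a CAT(0) free-by-cyclic group with an element whose powers have
bounded commutator length and yet grow linearly in the bi-invariant word
metric. Hence an undistorted element of a finitely presented group need not be
detected by a homogeneous quasimorphism. This answers, within the class of
finitely presented groups, a question of Brandenbursky, Gal, K\k{e}dra and
Marcinkowski. The proof combines the directions of K\k{e}dra and Libman with a
small cancellation argument in which the exponents are real numbers.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Historical context}
Let $G$ be a group generated by a finite set $S$. For $g\in G$ let $\|g\|$ be
the least number of conjugates of elements of $S^{\pm1}$ whose product is $g$.
This is the conjugation-invariant word norm. The element $g$ is called
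{\em undistorted} if $\|g^n\|\geq cn$ for some $c>0$ and all $n\geq 1$. The
usual way to prove this is to find a homogeneous quasimorphism $f$ which
{\em detects} $g$, meaning that $f(g)\neq0$. For $g\in[G,G]$ such an $f$ exists
precisely when $g$ has positive stable commutator length \cite{Bavard}.

Brandenbursky, Gal, K\k{e}dra and Marcinkowski \cite{BGKM} observed that in many
groups every cyclic subgroup is either bounded or detected by a homogeneous
quasimorphism. They named this property the {\em bq-dichotomy}. Their list of
groups satisfying it includes hyperbolic groups, right-angled Artin groups,
braid groups, mapping class groups and nilpotent groups. They left open whether
the dichotomy can fail in a finitely presented group, and whether there is any
undistorted element that no homogeneous quasimorphism detects
\cite[Section 1]{BGKM}.

The examples in the literature are of two kinds. Muranov's simple group
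\cite{Muranov} is finitely generated and violates the dichotomy. However, it is
not finitely presented and all its elements are distorted. The elements of the
unbounded Tarski monsters of Coulon, Fournier-Facio and Ho \cite{CFH} are
likewise all distorted. On the other hand, undistorted elements which escape all
quasimorphisms were found in the commutator subgroup of the infinite braid group
by Brandenbursky and K\k{e}dra \cite{BK}, see also Kimura \cite{Kimura}, and in
groups of symplectomorphisms of $\RR^{2n}$ by Kawasaki \cite{Kawasaki}. These
examples solve a problem of Burago, Ivanov and Polterovich \cite{BIP}, but none
of them is finitely generated. More recently K\k{e}dra \cite{Kedra} proved that
an undistorted element is always detected by a homogeneous {\em partial}
quasimorphism, and pointed to the shortage of constructions of such functions on
finitely generated groups.

\subsection{Undistorted elements without quasimorphisms}
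We show that undetected undistorted elements occur in a very classical family of
finitely presented groups. Commutator length is denoted by $\cl$. The four
results below are proved in Section \ref{S:examples}.

\begin{theorem}\label{T:main}
There exist a group $T$ and an element $g\in[T,T]$ with the following
properties.
\begin{enumerate}[label=(\alph*)]
\item\label{main:group}
$T$ is the fundamental group of a compact non-positively curved $2$-complex,
and $T=F\rtimes\ZZ$ where $F$ is a finitely generated free group.
\item\label{main:cl}
$\sup_n\cl(g^n)<\infty$. In particular, every homogeneous quasimorphism on $T$
vanishes on $g$.
\item\label{main:linear}
The element $g$ is undistorted.
\end{enumerate}
\end{theorem}

It follows that the word ``partial'' cannot be removed from K\k{e}dra's theorem,
even for CAT(0) groups. Behind Theorem \ref{T:main} stands a group with a short
presentation, in which the norm can be computed exactly.

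\begin{theorem}\label{T:explicit}
Let $Q$ be a finite $2$-group generated by elements $x,y$ which satisfy no
non-trivial relation of length less than $40$. Set
\[
\Gamma=\big\langle\, s_h \ (h\in Q) \ \big|\
s_{hx}s_{hy}=s_h=s_{hy}s_{hx} \ (h\in Q)\,\big\rangle .
\]
Then the abelianisation of $\Gamma$ is finite, and every generator $s=s_h$ has
the following properties.
\begin{enumerate}[label=(\alph*)]
\item $\|s^n\|=|n|$ for all $n\in\ZZ$.
\item Every homogeneous quasimorphism on $\Gamma$ vanishes on $s$.
\item There is no isometric action of $\Gamma$ on a geodesic Gromov hyperbolic
space in which $s$ is loxodromic.
\end{enumerate}
\end{theorem}

By changing the exponents in this presentation we can slow the growth down while
the commutator length stays bounded.

\begin{theorem}\label{T:intermediate}
For any $0<\theta<\eta<1$ there exist a group $T$ and $g\in[T,T]$ satisfying
\ref{main:group} and \ref{main:cl} of Theorem \ref{T:main}, and constants
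$c,C>0$, such that
\[
cn^{\theta}\leq\|g^n\|\leq Cn^{\eta}\qquad(n\geq1).
\]
\end{theorem}

Free groups satisfy the bq-dichotomy. They also satisfy its analogue for norms
and quasimorphisms invariant under all automorphisms, by a theorem of
Brandenbursky and Marcinkowski \cite{BM}. For invariance under a single
automorphism the analogue fails.

\begin{cor}\label{C:automorphism}
There exist a finitely generated free group $F$, an automorphism $\varphi$ of
$F$ and $g\in F$ with the following properties. The element $g$ is undistorted
with respect to some conjugation-invariant and $\varphi$-invariant norm on $F$.
Every $\varphi$-invariant homogeneous quasimorphism on $F$ vanishes on $g$.
\end{cor}

Two questions are left open. We do not determine the exact order of growth in
Theorem \ref{T:intermediate}. We also do not know whether a finitely presented
group with {\em no} unbounded quasimorphisms can contain an undistorted element.

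\subsection{Directions and linear equations}
Our starting point is the directional asymptotic cone of K\k{e}dra and Libman
\cite{KL}. Their idea is to replace an element $g$ by its {\em direction}, the
path $t\mapsto g^{\lfloor t\rfloor}$ seen from far away. Conjugate elements have
the same direction. Words in directions have real exponents, which can be
rescaled simultaneously by homomorphisms $\psi_t$, and their norm is governed by
cancellation of letters. The cone is defined by a limit and is hard to compute.
We use it in the opposite way: we prescribe relations among directions and then
build a group in which they hold.

Let us describe the argument informally. The directions of commuting elements
add like vectors. So if we glue copies of $\ZZ^2$ by conjugating cyclic
subgroups, we can force a family of directions to satisfy a system of linear
equations. A homogeneous quasimorphism turns these into equations between real
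numbers. If the system has only the zero solution then no quasimorphism detects
any of our elements.

The norm is more selective. An expression of $s^n$ as a product of conjugates of
generators is a derivation from the equations that can be drawn {\em in the
plane}, with one error term for every conjugate. Gaussian elimination has no
reason to be planar. We prove that when the incidence graph of the system has
large girth, planar derivations achieve nothing (Theorem \ref{T:lower bound}).

The difficulty is that the edges of a derivation carry weights of very
different sizes. Light edges can obstruct the cancellation of heavy ones, so
counting faces does not estimate the error terms. This is resolved by allowing
real weights, as in \cite{KL}. The derivations of a fixed shape then form an
affine space, and a derivation can be moved in it until it becomes rigid. A rigid
derivation is nearly a trivalent tree, and such a tree can be pruned.

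\subsection{Relation to earlier constructions}
The groups $\Gamma(\Sigma)$ that we attach to linear systems are integral
versions of the solution groups of Cleve, Liu and Slofstra \cite{CLS}. Relations
of the form $ab=c=ba$ are familiar from the Dicks--Leary presentations of
Bestvina--Brady groups \cite{DL}. For solution groups over $\ZZ/p$, the role of
planarity was discovered by Arkhipov \cite{Arkhipov}, and Slofstra and Zhang
\cite{SZ} applied small cancellation to planar pictures to show that a certain
element is non-trivial. What is new here is the estimate with weights and error
terms. The final count in its proof is in the spirit of Greendlinger's lemma. The
recursion giving the upper bound in Theorem \ref{T:intermediate} is the one
behind the snowflake groups of Brady and Bridson \cite{BB}.

\section{Conjugation invariant norms and directions}\label{S:directions}

This section fixes notation and records elementary facts. Their proofs are
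collected in Appendix \ref{A:proofs}.

\medskip
\noindent{\bf Running assumption:}
The groups $G,\Gamma,T$ are finitely generated and carry the
conjugation-invariant word norm of some finite generating set.

\begin{void}\label{V:Lipschitz}
A homomorphism $\pi\colon G\to\Gamma$ satisfies $\|\pi(g)\|\leq C\|g\|$, where
$C$ bounds the norms of the images of the generators. In particular, changing the
generating set changes the norm by at most a constant factor.
\end{void}

\begin{void}\label{V:quasimorphisms}
A function $f\colon G\to\RR$ is a {\bf quasimorphism} if
\[
D(f)=\sup_{g,h}|f(gh)-f(g)-f(h)|<\infty .
\]
It is {\bf homogeneous} if $f(g^n)=nf(g)$ for all $n\in\ZZ$. A homogeneous
quasimorphism is constant on conjugacy classes and additive on abelian
subgroups, and it satisfies $|f(g)|\leq 2D(f)\cl(g)$ on $[G,G]$, see
\cite[Chapter 2]{Calegari}. Therefore, if $\sup_n\cl(g^{dn})<\infty$ for some
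$d\geq1$ then $f(g)=0$.
\end{void}

In \cite{KL} two paths are identified when their distance is sublinear. We need
to control bounded errors, so we use a finer version of the construction.

\begin{defn}
Let $\BB(G)$ be the quotient of the group $G^{\ZZ}$ of all sequences in $G$ by
the normal subgroup of sequences $(b_n)$ with $\sup_n\|b_n\|<\infty$. The
{\bf direction} of $g\in G$ is the class $\dir{g}\in\BB(G)$ of the sequence
$(g^n)_{n\in\ZZ}$.
\end{defn}

The next lemma is the counterpart of \cite[Lemma 5.7]{KL}.

\begin{lemma}\label{L:directions}
\begin{enumerate}[label=(\alph*)]
\item\label{dir:conj} $\dir{hgh^{-1}}=\dir{g}$ for all $g,h\in G$.
\item\label{dir:abelian} The restriction of $g\mapsto\dir{g}$ to an abelian
subgroup of $G$ is a homomorphism.
\end{enumerate}
\end{lemma}

\begin{defn}\label{D:realisation}
Let $\Gamma$ be generated by a finite set $S$. A {\bf realisation} of
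$(\Gamma,S)$ is a group $G$ together with a homomorphism $\pi\colon G\to\Gamma$
and elements $g_s\in\pi^{-1}(s)$, $s\in S$, such that $s\mapsto\dir{g_s}$ extends
to a homomorphism $\Gamma\to\BB(G)$.
\end{defn}

\begin{prop}\label{P:realisation}
Let $G$ be a realisation of $(\Gamma,S)$ and let $s\in S$.
\begin{enumerate}[label=(\alph*)]
\item\label{real:lower}
There is $c>0$ such that $\|g_s^n\|\geq c\|s^n\|$ for all $n$.
\item\label{real:relation}
If $s_1^{m_1}\cdots s_l^{m_l}=1$ in $\Gamma$, where $s_i\in S$, then
$\sup_n\|g_{s_1}^{m_1n}\cdots g_{s_l}^{m_ln}\|<\infty$.
\item\label{real:cl}
If $s$ has finite order in the abelianisation of $\Gamma$ then there is $d\geq1$
such that $g_s^d\in[G,G]$ and $\sup_n\cl(g_s^{dn})<\infty$.
\end{enumerate}
\end{prop}

\section{The groups $\Gamma(\Sigma)$ for linear systems $\Sigma$}
\label{S:systems}

\begin{defn}
A {\bf system} $\Sigma=(S,R)$ consists of a finite set $S$ of {\bf letters} and a
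finite set $R$ of {\bf equations}. An equation is a function $r\colon S\to\ZZ$
whose support $\supp r$ has exactly three elements. We think of it as the linear
equation $\sum_s r(s)\,s=0$.

The {\bf incidence graph} of $\Sigma$ has vertex set $S\sqcup R$ and an edge
between $s$ and $r$ whenever $s\in\supp r$. The {\bf girth} of $\Sigma$ is the
length of a shortest cycle in this graph.
\end{defn}

\begin{defn}\label{D:Gamma}
The group $\Gamma(\Sigma)$ is generated by $S$. Each $r\in R$ contributes the
relators
\[
[s,s'] \quad (s,s'\in\supp r) \qquad\text{and}\qquad
\prod_{s\in\supp r}s^{r(s)} .
\]
We always equip $\Gamma(\Sigma)$ with the norm associated to $S$.
\end{defn}

\begin{void}\label{V:self realisation}
For every integer $n$ the assignment $s\mapsto s^n$ respects the relators, and so
it defines an endomorphism $\psi_n$ of $\Gamma(\Sigma)$. Taken together, the
$\psi_n$ form a homomorphism $\Gamma(\Sigma)\to\Gamma(\Sigma)^{\ZZ}$. Hence
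$\Gamma(\Sigma)$ is a realisation of $(\Gamma(\Sigma),S)$, with $\pi$ the
identity and $g_s=s$.
\end{void}

The following condition is a quantitative form of the strict triangle inequality
for the coefficients of an equation.

\begin{defn}\label{D:balanced}
Let $0<\theta\leq1$ and let $k\geq2$ be an integer. A system is
{\bf $(\theta,k)$-balanced} if for every equation $r$ and every ordering
$t_1,t_2,t_3$ of the three numbers $|r(s)|^\theta$, $s\in\supp r$,
\begin{equation}\label{E:balanced}
t_3\geq|t_1-t_2|+\tfrac{2}{k}\min\{t_1,t_2\}.
\end{equation}
\end{defn}

\begin{example}\label{Ex:unit}
If all non-zero coefficients are $\pm1$ then the system is $(1,2)$-balanced.
\end{example}

The next theorem is the main technical result of the paper. Its proof occupies
Sections \ref{S:networks} and \ref{S:growth}.

\begin{theorem}\label{T:lower bound}
Let $\Sigma$ be a $(\theta,k)$-balanced system of girth at least $20k$. Then in
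$\Gamma(\Sigma)$
\[
\|s^n\|\geq|n|^\theta\qquad(s\in S,\ n\in\ZZ).
\]
\end{theorem}

\section{Networks}\label{S:networks}

\noindent{\bf Running assumptions:}
We fix a system $\Sigma=(S,R)$, a letter $s_0\in S$, an integer $n\geq1$ and a
number $0<\theta\leq1$. We will often use the inequality
$|a+b|^\theta\leq|a|^\theta+|b|^\theta$.

\begin{defn}\label{D:network}
A {\bf network} is a finite planar graph $\Delta$, in which parallel edges are
allowed, with the following additional structure.
\begin{enumerate}[label=(\roman*)]
\item
Every vertex has a label in $S\sqcup R$, and is accordingly called a {\bf letter
vertex} or an {\bf equation vertex}. Every edge joins a vertex labelled by some
$r\in R$ to a vertex labelled by a letter in $\supp r$.
\item
One vertex $o$ with label $s_0$ is distinguished as the {\bf root}.
\item\label{net:balance}
Every edge $e$ has a {\bf weight} $w(e)\in\RR$. For every equation vertex $v$,
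with label $r$ say, there is a number $m(v)\in\RR$ such that for each
$s\in\supp r$ the weights of the edges joining $v$ to vertices labelled $s$ add
up to $r(s)\,m(v)$.
\end{enumerate}
The {\bf defect} of a letter vertex $u$ is
\[
\delta(u)=\sum_{e\ni u}w(e)\quad\text{if }u\neq o,
\qquad\qquad
\delta(o)=\sum_{e\ni o}w(e)-n .
\]
The {\bf cost} of the network is $\cost(\Delta)=\sum_u|\delta(u)|^\theta$.
\end{defn}

The network which consists of the root alone is called {\bf trivial}. Its cost is
$n^\theta$. Networks replace the cancellation sequences of
\cite[Section 3]{KL} in the presence of relations.

\begin{prop}\label{P:network exists}
There is a network whose cost is at most $\|s_0^n\|$.
\end{prop}

\begin{proof}
Set $K=\|s_0^n\|$. In the free group on $S$ we can write
\[
s_0^n=\prod_{i=1}^l u_i\rho_iu_i^{-1},
\]
where $K$ of the words $\rho_i$ belong to $S^{\pm1}$ and the others are relators
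from Definition \ref{D:Gamma} or their inverses. Write the word
$s_0^{-n}\prod_iu_i\rho_iu_i^{-1}$ along a horizontal line, without reducing it.
It is freely trivial. So its symbols can be paired by disjoint arcs above the
line, each arc joining a letter to its inverse.

Below the line place a point $v_0$ and join it to the symbols of $s_0^{-n}$. For
each $i\geq1$ place a point $v_i$ and join it to the symbols of $\rho_i$. Join
each symbol of $u_i$ to its partner in $u_i^{-1}$ by nested arcs passing beneath
$v_i$. This can be done without crossings.

Discard the closed curves in the resulting picture. What remains is a planar
graph on the vertices $v_0,\dots,v_l$. Each of its edges runs through an odd
number of arcs, since it begins and ends with an arc above the line. Thus all the
symbols on an edge involve the same letter, and the first and the last have
opposite exponents. Subdivide the edge by a new vertex labelled by this letter.
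Give each half the weight $\pm1$ equal to the exponent of the symbol at its end.
At every new vertex the two weights add up to zero.

Label $v_0$ by $s_0$. If $\rho_i=s^{\pm1}$ then label $v_i$ by $s$. Otherwise
label $v_i$ by an equation $r$ which contributes the relator $\rho_i^{\pm1}$. In
that case the vector of exponent sums of $\rho_i$ is $0$ or $\pm r$, so condition
\ref{net:balance} holds at $v_i$.

Finally, contract all the edges both of whose ends are labelled by letters. The
two ends of such an edge have the same label. We obtain a network, whose root is
the image of $v_0$. At any of its letter vertices, the sum of the weights is
minus the total weight of the edges that were contracted to this vertex. The
edges at $v_0$ have total weight $-n$, and there are exactly $K$ other contracted
edges, each of weight $\pm1$. Therefore the defects are integers and
$\sum_u|\delta(u)|\leq K$. Since $|\delta|^\theta\leq|\delta|$ for an integer
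$\delta$, the cost is at most $K$.
\end{proof}

\begin{defn}\label{D:minimal}
The {\bf size} of a network is the number of its vertices plus the number of its
edges. Among all networks of cost at most $\|s_0^n\|$ consider those of least
size. Such a network is called {\bf minimal} if, in addition, it has the least
possible number of non-zero defects.
\end{defn}

Minimal networks exist by Proposition \ref{P:network exists}. The next two lemmas
describe them. The first uses planarity and the second uses real weights.

\begin{lemma}\label{L:shape}
Let $\Delta$ be a minimal network, drawn in the plane.
\begin{enumerate}[label=(\alph*)]
\item\label{shape:simple}
$\Delta$ is connected, has no parallel edges and has no edge of weight zero.
\item\label{shape:faces}
Distinct vertices on the boundary of a face have distinct labels.
\item\label{shape:degree}
Every equation vertex $v$ has degree at least $3$. If $v$ has degree $3$ and
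label $r$ then the weights of its edges are $r(s)\,m(v)$, $s\in\supp r$.
\end{enumerate}
\end{lemma}

\begin{proof}
\ref{shape:simple}
We may delete a component which does not contain the root, or an edge of weight
zero. We may also replace two parallel edges by one which carries the sum of
their weights. Each operation reduces the size and does not increase the cost.

\ref{shape:faces}
If two vertices on a face have the same label, join them by an arc in this face
and contract the arc. The graph remains planar and its size drops. If they are
equation vertices then condition \ref{net:balance} holds at the new vertex, with
the sum of the two numbers $m$. If they are letter vertices then their defects
add up, where the new vertex is the root if one of the two was. In both cases the
cost does not increase.

\ref{shape:degree}
If $m(v)\neq0$ then all three letters in $\supp r$ occur as labels of neighbours
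of $v$, and both assertions follow. Suppose that $m(v)=0$. By \ref{shape:simple},
$v$ has a neighbour, and every label that occurs among its neighbours occurs at
least twice. Two consecutive edges at $v$ lie on a common face, so by
\ref{shape:faces} at least two labels occur. Hence $\deg v\geq4$.
\end{proof}

\begin{lemma}[Rigidity]\label{L:rigid}
Suppose that a minimal network has $E$ edges, $P$ equation vertices, $L$ letter
vertices and $D$ non-zero defects. Then
\[
E+D\leq2P+L .
\]
\end{lemma}

\begin{proof}
Consider the real valued functions $z$ on the set of edges which satisfy
condition \ref{net:balance} at every equation vertex, and satisfy
$\sum_{e\ni u}z(e)=0$ at every letter vertex $u$ with $\delta(u)=0$. Condition
\ref{net:balance} says that a certain vector in $\RR^3$ lies on a given line, so
it amounts to two linear equations. Altogether we have $2P+(L-D)$ homogeneous
linear equations in $E$ unknowns. It suffices to show that $z=0$ is the only
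solution.

Suppose that $z\neq0$ is a solution. For every $t\in\RR$ the weights $w+tz$
define a network on the same graph. Its weights and defects are affine functions
of $t$, and the defects which vanish for $t=0$ vanish for all $t$. Let $J$ be the
largest open interval containing $0$ on which no weight vanishes and none of the
other $D$ defects vanishes. Since $z\neq0$, we have $J\neq\RR$.

Each defect has constant sign on $J$, so the cost is a non-negative concave
function on the closure of $J$. Such a function attains its minimum at a finite
endpoint of $J$; note that on a half-line it cannot decrease as $t$ moves away
from the endpoint. At this endpoint the cost is at most the original one, and
either some edge has weight zero or fewer than $D$ defects are non-zero. Both
possibilities contradict minimality.
\end{proof}

\section{The growth of the generators}\label{S:growth}

\noindent{\bf Running assumptions:}
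We keep the notation of Section \ref{S:networks}. In addition $\Sigma$ is
$(\theta,k)$-balanced and $\Delta$ is a non-trivial minimal network. We write
$b=E-P-L+1$ for the first Betti number of $\Delta$.

\begin{defn}
The {\bf excess} of an equation vertex $v$ is $\ex(v)=\deg v-3$. For a letter
vertex $u$ let $\varepsilon(u)$ be $1$ if $\delta(u)\neq0$ and $0$ otherwise, and
set
\[
\ex(u)=\deg u+\varepsilon(u)-2\quad\text{if }u\neq o,
\qquad
\ex(o)=\deg o+\varepsilon(o)-1 .
\]
A vertex is {\bf singular} if it is the root or has positive excess.
\end{defn}

By Lemma \ref{L:shape} all excesses are non-negative. Indeed, every vertex has
positive degree, and a letter vertex $u\neq o$ of degree $1$ has non-zero defect.
The non-singular vertices are of three kinds:
\begin{itemize}
\item {\bf tripods}, which are equation vertices of degree $3$;
\item {\bf leaves}, which are letter vertices $u\neq o$ of degree $1$;
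\item {\bf joints}, which are letter vertices $u\neq o$ of degree $2$ with
$\delta(u)=0$.
\end{itemize}

\begin{lemma}\label{L:few singular}
$\Delta$ has at most $b+1$ singular vertices.
\end{lemma}

\begin{proof}
Every edge has one end of each type. By Lemma \ref{L:rigid}, the sum of all the
excesses is
\[
(E-3P)+(E+D-2L+1)=(E+D-2P-L)+b\leq b .\qedhere
\]
\end{proof}

\begin{defn}
A {\bf caterpillar} is a path $v_1,u_1,v_2,\dots,u_{k-1},v_k$ of distinct
vertices, in which every $u_i$ is a joint and every $v_i$ is a tripod adjacent to
a leaf.
\end{defn}

\begin{lemma}[Pruning]\label{L:pruning}
No tripod in $\Delta$ is adjacent to two leaves, and $\Delta$ contains no
caterpillar.
\end{lemma}

\begin{proof}
Call $|w(e)|^\theta$ the price of an edge $e$. A leaf contributes the price of
its edge to the cost. By Lemma \ref{L:shape}\ref{shape:degree}, the prices of the
three edges at a tripod satisfy \eqref{E:balanced} in any order. In particular
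each of them is at most the sum of the other two.

Suppose that a tripod is adjacent to two leaves, and delete these three vertices
with their edges. The result is a smaller network. We have saved the prices of
two edges, and the contribution of the third neighbour has grown by at most the
price of the third edge. So the cost has not increased, contradicting minimality.

Now suppose that $v_1,u_1,\dots,v_k$ is a caterpillar. Let $\ell_i$ be the price
of the edge joining $v_i$ to its leaf. The two edges at the joint $u_i$ have the
same price, which we denote by $a_i$. Let $a_0$ and $a_k$ be the prices of the
remaining edges at $v_1$ and at $v_k$. Set $\mu=\min\{a_0,\dots,a_k\}$. By
\eqref{E:balanced},
\[
\sum_{i=1}^k\ell_i
\ \geq\ \sum_{i=1}^k|a_i-a_{i-1}|+2\mu
\ \geq\ (a_0-\mu)+(a_k-\mu)+2\mu
\ =\ a_0+a_k .
\]
Delete the caterpillar and its $k$ leaves, together with their edges. No other
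equation vertex loses an edge, so the result is a smaller network. We have saved
$\sum_i\ell_i$. The only surviving vertices whose defects change are the outer
ends of the two edges with prices $a_0$ and $a_k$. Their contribution grows by at
most $a_0+a_k$, whether or not they coincide. Again this contradicts minimality.
\end{proof}

\begin{prop}\label{P:short cycle}
The girth of $\Sigma$ is less than $20k$.
\end{prop}

\begin{proof}
Let $\Delta_0$ be obtained from $\Delta$ by deleting the leaves and their edges.
It is connected, contains every cycle of $\Delta$, and has first Betti number
$b$. It contains the root and the neighbours of the root, so each of its vertices
has positive degree. In $\Delta_0$ the joints have degree $2$ and, by Lemma
\ref{L:pruning}, the tripods have degree $2$ or $3$. Hence only singular vertices
can have degree $1$ in $\Delta_0$.

If $b=0$ then $\Delta_0$ is a tree with at least one edge, so it has two vertices
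of degree $1$. This contradicts Lemma \ref{L:few singular}. Thus $b\geq1$.

Call a vertex a {\em node} if it is singular, or if it is a tripod of degree $3$
in $\Delta_0$. With degrees taken in $\Delta_0$ we have
\[
\sum_{v\in\Delta_0}(\deg v-2)=2b-2 .
\]
In this sum each of the at most $b+1$ singular vertices contributes at least
$-1$, every other node contributes $1$, and the remaining vertices contribute
$0$. So there are at most $3b-1$ non-singular nodes, and at most $4b$ nodes in
total.

All other vertices of $\Delta_0$ have degree $2$. Therefore $\Delta_0$ is a
subdivision of a connected graph whose vertices are the nodes. This graph has
first Betti number $b$, so it has at most $5b-1$ edges. The vertices which
subdivide one of these edges are alternately joints and tripods adjacent to a
leaf. By Lemma \ref{L:pruning} at most $k-1$ of them are tripods, so the edge is
divided into at most $2k$ parts. It follows that $\Delta_0$ has fewer than $10kb$
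edges.

A drawing of $\Delta$ in the plane has $b+1\geq2$ faces, and so the boundary of
every face contains a cycle. These cycles lie in $\Delta_0$, and every edge lies
on at most two faces. Hence one of the cycles has length less than
$20kb/(b+1)<20k$. By Lemma \ref{L:shape}\ref{shape:faces} its vertices have
distinct labels, so the labels form a cycle of the same length in the incidence
graph.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:lower bound}]
We may assume that $n\geq1$. Take $s_0=s$. By Proposition \ref{P:short cycle}, a
minimal network has to be trivial. Its cost is $n^\theta$, and by Definition
\ref{D:minimal} this is at most $\|s^n\|$.
\end{proof}

\section{Relation to free-by-cyclic groups}\label{S:tubular}

\begin{defn}
A {\bf triangular presentation} is one of the form
\[
\Gamma=\big\langle\, A \ \big|\ ab=c=ba \ \text{ for all } (a,b,c)\in\TT
\,\big\rangle,
\]
where $A$ is a finite set and $\TT\subseteq A^3$.
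\end{defn}

\begin{theorem}\label{T:tubular}
If $\Gamma$ has a triangular presentation with generating set $A$, then
$(\Gamma,A)$ has a realisation $T$ with the following properties.
\begin{enumerate}[label=(\alph*)]
\item\label{tub:npc}
$T$ is the fundamental group of a compact non-positively curved $2$-complex.
\item\label{tub:fbc}
$T=F\rtimes\ZZ$, where $F$ is a finitely generated free group which contains the
elements $g_a$, $a\in A$.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $\hat A$ consist of a symbol $z$ and two symbols $a',a''$ for each $a\in A$.
Set
\[
\hat\TT=\{(a',z,a''):a\in A\}\ \cup\ \{(a',b',c''):(a,b,c)\in\TT\}.
\]
We build a graph of spaces $X$. Take an oriented circle of length $1$ for each
element of $\hat A$. For each $\tau\in\hat\TT$ take a copy of the flat torus
$\CC/\ZZ[\omega]$, where $\omega=e^{2\pi i/3}$. Let $\alpha_\tau,\beta_\tau$ be
the basis of its fundamental group given by $1$ and $\omega$. The classes
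$\alpha_\tau$, $\beta_\tau$ and $\alpha_\tau\beta_\tau$ are represented by closed
geodesics of length $1$. Join these geodesics by flat cylinders to the circles
named by the first, second and third entry of $\tau$, respectively.

The space $X$ is compact, and it is connected through the circle $z$. All the
attaching maps are local isometries, so $X$ is non-positively curved
\cite[Proposition II.11.13]{BH}. Set $T=\pi_1(X)$. This proves \ref{tub:npc}.

After the choice of a maximal tree, $T$ is generated by $\hat A$, by the elements
$\alpha_\tau,\beta_\tau$ and by stable letters. The defining relations say that
$\alpha_\tau$ commutes with $\beta_\tau$, and that $\alpha_\tau$, $\beta_\tau$,
$\alpha_\tau\beta_\tau$ are conjugate to the three entries of $\tau$ by the
corresponding stable letters, which are trivial for edges of the tree. Writing
$e$ for the identity of $\Gamma$, consider the assignment
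\[
z\mapsto(e,1),\qquad a'\mapsto(a,1),\qquad a''\mapsto(a,2)
\]
with values in $\Gamma\times\ZZ$. For each $\tau\in\hat\TT$ the images of the
first two entries commute, and their product is the image of the third. So the
assignment extends to a homomorphism $(\pi,\chi)\colon T\to\Gamma\times\ZZ$ which
kills the stable letters. For $a\in A$ set
\[
g_a=\alpha_\tau\beta_\tau^{-1},\qquad\text{where }\tau=(a',z,a'').
\]
Then $\pi(g_a)=a$ and $\chi(g_a)=0$.

Let $F=\ker\chi$, and let $F$ act on the Bass--Serre tree of $T$. The
homomorphism $\chi$ maps every edge group isomorphically onto $\ZZ$ or $2\ZZ$.
Hence the edge stabilisers in $F$ are trivial, the vertex stabilisers are trivial
or infinite cyclic, and there are finitely many orbits of edges and of vertices.
It follows that $F$ is a finitely generated free group. Since $\chi$ is onto,
this proves \ref{tub:fbc}.

It remains to check that the directions $\dir{g_a}$ satisfy the relations of
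$\Gamma$. By Lemma \ref{L:directions}, for every
$(\tau_1,\tau_2,\tau_3)\in\hat\TT$ we have
$\dir{\tau_1}\dir{\tau_2}=\dir{\tau_3}=\dir{\tau_2}\dir{\tau_1}$ in $\BB(T)$. In
particular $\dir{z}$ commutes with every $\dir{a'}$, and
$\dir{a''}=\dir{a'}\dir{z}$. The same lemma gives
$\dir{g_a}=\dir{a'}\dir{z}^{-1}$. So for $(a,b,c)\in\TT$
\[
\dir{g_a}\dir{g_b}=\dir{a'}\dir{b'}\dir{z}^{-2}
=\dir{c''}\dir{z}^{-2}=\dir{g_c},
\]
and in the same way $\dir{g_b}\dir{g_a}=\dir{g_c}$.
\end{proof}

\section{Examples: systems modelled on finite $2$-groups}\label{S:examples}

\noindent{\bf Running assumptions:}
$Q$ is a finite $2$-group generated by elements $x,y$ which satisfy no
non-trivial relation of length less than $\gamma$, where $\gamma\geq40$. Such a
group exists for every $\gamma$, since free groups are residually finite
$2$-groups. Also, $p$ and $q$ are positive integers and $p$ is odd.

\begin{defn}
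The system $\Sigma=\Sigma(Q;p,q)$ has the letters $s_h$ and the equations
\[
r_h\colon\quad p\,s_h-q\,s_{hx}-q\,s_{hy}=0\qquad(h\in Q).
\]
\end{defn}

The group in Theorem \ref{T:explicit} is $\Gamma(\Sigma(Q;1,1))$.

\begin{lemma}\label{L:example}
\begin{enumerate}[label=(\alph*)]
\item\label{ex:girth} The girth of $\Sigma$ is at least $\gamma$.
\item\label{ex:ab} The only real solution of $\Sigma$ is zero, and the
abelianisation of $\Gamma(\Sigma)$ is finite.
\item\label{ex:triangular} $\Gamma(\Sigma)$ has a triangular presentation whose
generating set contains $S$.
\end{enumerate}
\end{lemma}

\begin{proof}
\ref{ex:girth}
Let $\Theta$ be the graph with two vertices joined by three edges named $1,x,y$.
We identify $\pi_1(\Theta)$ with the free group on $x,y$ by collapsing the edge
$1$. The incidence graph has an edge from $r_h$ to $s_{h\xi}$ for each
$\xi\in\{1,x,y\}$, so it is the regular cover of $\Theta$ with deck group $Q$. A
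cycle in it projects to a loop without backtracking. This loop represents a
non-trivial relation of $Q$ whose length is at most that of the cycle.

\ref{ex:ab}
Up to transposition, the matrix of the system is that of right multiplication by
$p-qx-qy$ on $\ZZ[Q]$. The ring $\FF_2[Q]$ is local, and its maximal ideal is the
augmentation ideal. Since $p-2q$ is odd, $p-qx-qy$ is a unit in $\FF_2[Q]$. So
the determinant of the system is odd, and both assertions follow.

\ref{ex:triangular}
For every $s\in S$ put $s^{(1)}=s$, and add generators $s^{(i)}$ with triples
$(s^{(i-1)},s,s^{(i)})$ for $2\leq i\leq\max\{p,q\}$. They force $s^{(i)}=s^i$.
For every pair of letters $s,s'$ that occur in a common equation, add a generator
$t$ and the triple $(s,s',t)$. This imposes exactly the relation $[s,s']=1$.
Finally, add the triples $(s_{hx}^{(q)},s_{hy}^{(q)},s_h^{(p)})$ for $h\in Q$.
\end{proof}

\begin{prop}\label{P:upper bound}
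Suppose that $p>2q$ and set $\kappa=\log2/\log(p/q)$. In any realisation $G$ of
$(\Gamma(\Sigma),S)$ there is $C$ such that $\|g_s^n\|\leq Cn^\kappa$ for all
$s\in S$ and $n\geq1$.
\end{prop}

\begin{proof}
Write $g_h$ for $g_{s_h}$. By Proposition \ref{P:realisation}\ref{real:relation}
there is $C_0$ such that
\[
\|g_h^{pm}\|\leq\|g_{hx}^{qm}\|+\|g_{hy}^{qm}\|+C_0
\qquad(h\in Q,\ m\in\ZZ).
\]
For real $t\geq0$ let $\phi(t)=\max\{\|g_h^n\|:h\in Q,\ 0\leq n\leq t\}$. Writing
$n=pm+j$ with $0\leq j<p$, we get $\phi(t)\leq2\phi(qt/p)+C_1$ for a constant
$C_1$. Equivalently,
\[
\phi(t)+C_1\leq2\big(\phi(qt/p)+C_1\big).
\]
Let $t\geq1$. After $\lfloor\log_{p/q}t\rfloor+1$ iterations the argument is less
than $1$, where $\phi$ vanishes. Hence $\phi(t)\leq2C_1t^\kappa$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:explicit}]
Take $p=q=1$ and $\gamma=40$. The abelianisation is finite by Lemma
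\ref{L:example}\ref{ex:ab}. By Example \ref{Ex:unit}, Lemma
\ref{L:example}\ref{ex:girth} and Theorem \ref{T:lower bound} we have
$\|s^n\|\geq|n|$. The opposite inequality is obvious, and this proves (a). The
values of a homogeneous quasimorphism on the letters form a real solution of
$\Sigma$, by \ref{V:quasimorphisms}. So (b) follows from Lemma
\ref{L:example}\ref{ex:ab}.

For (c), suppose that $s$ is loxodromic, with attracting fixed point $\xi$, and
let $H$ be the stabiliser of $\xi$. The Busemann quasicharacter
$\beta\colon H\to\RR$ is a homogeneous quasimorphism which is non-zero exactly on
the loxodromic elements of $H$ \cite[Section 3]{CCMT}. Define $f\colon S\to\RR$
to be $\beta$ on $S\cap H$ and zero elsewhere. If $f$ is non-zero on some letter
of an equation, then this letter is loxodromic and fixes $\xi$. The other two
letters commute with it, so they also fix $\xi$. Since $\beta$ is additive on
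abelian subgroups, $f$ satisfies this equation. It trivially satisfies all the
other equations. As $f(s)\neq0$, this contradicts Lemma
\ref{L:example}\ref{ex:ab}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:main}]
Take $p=q=1$ and $\gamma=40$. By Lemma \ref{L:example}\ref{ex:triangular} and
Theorem \ref{T:tubular}, $(\Gamma(\Sigma),S)$ has a realisation $T$ which
satisfies \ref{main:group}. Fix $s\in S$. By Lemma \ref{L:example}\ref{ex:ab} and
Proposition \ref{P:realisation}\ref{real:cl}, some power $g=g_s^d$ with $d\geq1$
lies in $[T,T]$ and satisfies \ref{main:cl}. By Proposition
\ref{P:realisation}\ref{real:lower} and Theorem \ref{T:explicit},
$\|g^n\|\geq c\|s^{dn}\|=cdn$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:intermediate}]
Fractions with odd numerator are dense. So we can choose $p>2q$, with $p$ odd,
such that $\theta<\kappa\leq\eta$, where $\kappa=\log2/\log(p/q)$. Then
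$(p/q)^\theta<2$, and there is $k\geq2$ with
\[
(p/q)^\theta\leq2-\tfrac2k .
\]
For the numbers $p^\theta,q^\theta,q^\theta$ the inequalities \eqref{E:balanced}
read
\[
p^\theta\geq\tfrac2kq^\theta
\qquad\text{and}\qquad
q^\theta\geq p^\theta-q^\theta+\tfrac2kq^\theta ,
\]
and both hold. Take $\gamma=20k$. Then $\Sigma(Q;p,q)$ is $(\theta,k)$-balanced
and has girth at least $20k$. Define $T$ and $g=g_s^d$ as in the previous proof.
The lower bound follows from Theorem \ref{T:lower bound} and Proposition
\ref{P:realisation}\ref{real:lower}, and the upper bound from Proposition
\ref{P:upper bound}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{C:automorphism}]
Let $T=F\rtimes_\varphi\langle t\rangle$ and $g$ be as in Theorem \ref{T:main}.
Then $g\in[T,T]\subseteq F$. The restriction to $F$ of the norm of $T$ is
invariant under conjugation and under $\varphi$, and $g$ is undistorted with
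respect to it. If $f$ is a $\varphi$-invariant homogeneous quasimorphism on $F$,
then $wt^j\mapsto f(w)$ is a quasimorphism on $T$. Its homogenisation agrees with
$f$ on $F$, so $f(g)=0$.
\end{proof}

\begin{remark}
The failure of the dichotomy can be seen in the directional asymptotic cone of
the group $\Gamma$ from Theorem \ref{T:explicit}. For $s\in S$ and $a\in\RR$ let
$s(a)$ be the point of the cone given by $t\mapsto s^{\lfloor at\rfloor}$. By
\cite[Corollary 5.9]{KL} its norm is $|a|$, so the one-parameter subgroup
$a\mapsto s(a)$ is a geodesic line. For fixed $a$ the elements $s(a)$ satisfy the
relations of $\Gamma$, by \ref{V:self realisation}. If $d$ is the order of the
abelianisation of $\Gamma$, then $s(a)=s(a/d)^d$ is therefore a product of
commutators of words in the elements $s'(a/d)$, $s'\in S$. So these geodesic
lines generate a perfect subgroup of the cone. By contrast, for commutator length
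the asymptotic cone is abelian \cite{CZ}.
\end{remark}

\appendix

\section{Proofs for Section \ref{S:directions}}\label{A:proofs}

\begin{proof}[Proof of Lemma \ref{L:directions}]
The element $g^{-n}(hgh^{-1})^n=(g^{-n}hg^n)h^{-1}$ has norm at most $2\|h\|$,
which gives \ref{dir:conj}. If $g$ and $h$ commute then $(gh)^n=g^nh^n$, which
gives \ref{dir:abelian}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{P:realisation}]
Part \ref{real:lower} follows from \ref{V:Lipschitz}. Let
$\Phi\colon\Gamma\to\BB(G)$ be the homomorphism with $\Phi(s)=\dir{g_s}$. The
sequence in \ref{real:relation} represents
$\Phi(s_1^{m_1}\cdots s_l^{m_l})=1$, so it is bounded.

For \ref{real:cl}, choose $i\geq1$ such that $s^i$ is a product of $m$
commutators in $\Gamma$. Applying $\Phi$ and choosing representing sequences, we
get
\[
g_s^{in}=c_nb_n\qquad(n\in\ZZ),
\]
where $c_n$ is a product of $m$ commutators and $\|b_n\|\leq K$ for a constant
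$K$. A conjugate $hah^{-1}$ of a generator $a$ equals $[h,a]a$, and conjugates of
commutators are commutators. So $b_n$ is a product of at most $K$ commutators and
an element $v_n$ of ordinary word length at most $K$. The elements $v_n$ lie in a
finite set $V$.

In particular the images of the $g_s^{in}$ in the abelianisation of $G$ form a
finite set. Hence $g_s^{ij}\in[G,G]$ for some $j\geq1$. Set $d=ij$. Then
$v_{jn}\in V\cap[G,G]$ for all $n$, and
\[
\cl(g_s^{dn})\leq m+K+\max\{\cl(v):v\in V\cap[G,G]\}.\qedhere
\]
\end{proof}

\end{document}
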